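# An elementary proof of Levin's bounds for rational iterated preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin proved two effective uniform bounds for the number of rational iterated preimages of a point in a family of rational maps. One rests on the Subspace Theorem, through unit equations. The other rests on Runge's method, Baker's theorem on canonical heights over function fields, and a case analysis of preimage curves. We prove both, in stronger form, by one short argument. It uses only Cramer's rule, the pigeonhole principle and the basic properties of the Weil height.

## 1. Introduction

Let $K$ be a number field. For $\phi\in K(z)$ and $a\in K$ put
$$\operatorname{Preim}(\phi,a,K)=\{x\in\mathbb P^1(K):\phi^n(x)=a\text{ for some }n\ge1\}.$$
Let $S$ be a finite set of places of $K$ containing the archimedean ones. Let $s=|S|$, and let $\mathcal O_S$ be the ring of $S$-integers. We consider maps of degree exactly $d\ge2$ of the form
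$$\phi(z)=\frac{F(z)}{G(z)}=\frac{z^d+a_{d-1}z^{d-1}+\dots+a_1z}{b_{d-1}z^{d-1}+\dots+b_1z+1},\qquad a_k,b_k\in\mathcal O_S. \tag{1}$$
Thus $F$ and $G$ are coprime, and $\phi$ fixes $0$ and $\infty$.

The two main results of Levin's paper [Le, Theorems 2 and 4] are the following.

**Theorem 1 (Levin).** *Let $\phi$ be as in (1) and $a\in K^*$. Then $|\operatorname{Preim}(\phi,a,K)|$ is bounded effectively in terms of $d$, $a$ and $s$. If $\phi\ne z^d$ and $a\in\mathcal O_S^*$, it is at most $\exp(\exp(d^{20d}s))$.*

**Theorem 2 (Levin).** *Let $D=[K:\mathbb Q]$ and let $a,b,c$ be polynomials over $K$. Let $t\in K$, and let $s(t)$ be the number of primes of $K$ at which $t$ is not integral. Assume one of the following.*

*(a) $\phi_t(z)=z^2+b(t)z+c(t)$, and $b^2-4c-2b$ is nonconstant.*

*(b) $\phi_t(z)=(z^2+b(t)z)/(c(t)z+1)$ with $b(t)c(t)\ne1$, the polynomial $bc$ is nonconstant, and $a$ is constant if $c$ is.*

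*Then $|\operatorname{Preim}(\phi_t,a(t),K)|$ is bounded effectively in terms of $D$, $a$, $b$, $c$ and $s(t)$.*

### Previous proofs

For Theorem 1, Levin eliminates the coefficients of $\phi$ with a determinant and obtains a unit equation with up to $(2d)!$ terms. He then applies Evertse's bound [Ev], which comes from the quantitative Subspace Theorem. Krieger, Levin, Scherr, Tucker, Yasufuku and Zieve [KL+] treat monic polynomials with the two-term unit equation. For the general map (1) they quote Theorem 1.

For Theorem 2, Levin applies the Runge–Bombieri theorem to the components of the curves $\phi_t^n(x)=a(t)$. This needs M. Baker's finiteness theorem for points of small canonical height over function fields, and four separate analyses of the points at infinity. The case of $z^2+t$ with constant $a$ follows from earlier work of Ingram [In]; see [FH+, Remark 4.9]. For polynomials, bounds of this kind can also be approached through the local dynamical estimates of Benedetto [Be] and Looper [Lo].

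Ji and Xie [JX], extending [FH+], recently removed the dependence on $s(t)$ for all non-isotrivial one-parameter families. They use equidistribution, bifurcation theory and Frey's theorem on points of bounded degree, and they state no effective constant. Their result does not cover the $(2d-2)$-parameter family (1).

I know of no earlier proof of either full statement that is simpler than Levin's.

### What is new

Let $h$ be the absolute logarithmic Weil height, and put
$$H=1+h(1:a_1:\dots:a_{d-1}:b_1:\dots:b_{d-1}),\qquad N(\lambda)=\exp(960\,d^3s^2\lambda).$$
We deduce both theorems from the following one.

**Theorem 3.** *Let $\phi$ be as in (1), let $a\in\mathcal O_S$, and let $P=\operatorname{Preim}(\phi,a,K)$.*

*(i) If $\lambda\ge2d^2$ is an integer and $h(a)\le\lambda H$, then $|P|\le d^{N(\lambda)+3}$.*

*(ii) If $\phi$ is not a polynomial, then $|P|\le d^{N(3d^2s^2)+s+3}$.*

*(iii) If $\phi\ne z^d$ and $a\in\mathcal O_S^*$, then $|P|\le\exp(3000\,d^5s^4)$.*

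The proof uses no Diophantine approximation, algebraic curves or canonical heights. It also gives more than Levin's statements. Part (ii) is uniform over all $S$-integers $a$, not only units. Part (iii) is singly exponential. In Theorem 2(b), the hypotheses on the polynomials reduce to "$b$ or $c$ is nonconstant".

The idea is as follows. In a backward orbit each point divides its image. So the height of the ratio of two points of the orbit is controlled by the places in $S$ alone. By pigeonhole, a long orbit contains $2d-1$ points whose ratios, and the ratios of whose next two images, have height much smaller than $H$. Interpolation through these points then bounds the height of $\phi$ by less than its actual value.

Several ingredients have precedents. Pigeonholing over the bad places is used in [Be, In, Lo]. Levin also treats the equations $F(x)=\phi(x)G(x)$ as a linear system in the coefficients. Translating points in a torus and using determinants to get bounds independent of the coefficients is an idea of Bombieri–Zannier [BZ] and Schmidt [Sc]. Lemma 7 is a Runge-type argument; compare Yap's treatment of superattracting points in [Ya].

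## 2. Standard facts about heights

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]\le1$. The archimedean $n_v$ sum to $1$. The height is
$$h(z_0:\dots:z_m)=\sum_v n_v\log\max_i|z_i|_v,\qquad h(z)=h(1:z)=\sum_vn_v\log^+|z|_v .$$
The following facts come directly from the definition and the product formula, whenever the expressions are defined:

- $h(z^m)=|m|\,h(z)$, $\;h(zw)\le h(z)+h(w)$, and $h(z+w)\le h(z)+h(w)+\log2$;
- $h(z_i/z_j)\le h(z_0:\dots:z_m)$ and $h(1:z_1:\dots:z_m)\le\sum_i h(z_i)$;
- $\bigl|n_v\log|z|_v\bigr|\le h(z)$.

We also use Northcott's count: for $T\ge1$,
$$\#\{z\in K:h(z)\le T\}\le\exp(20s^2T). \tag{2}$$
Indeed, put $n=2s\ge[K:\mathbb Q]$. The minimal polynomial of $z$ over $\mathbb Z$ has degree at most $n$ and Mahler measure at most $e^{nT}$. Its coefficients are therefore at most $2^ne^{nT}$ in absolute value. This leaves at most $n(2^{n+1}e^{nT}+1)^{n+1}\le e^{5n^2T}$ possibilities for $z$.

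In Sections 2–4, $\phi$ is as in (1), and $M_v=\max_k\max(1,|a_k|_v,|b_k|_v)$. Thus $\sum_vn_v\log M_v=H-1$. Divisibility always refers to $\mathcal O_S$.

**Lemma 4.** *Let $x\in K$ and $y=\phi(x)\in\mathcal O_S$. Then $x\in\mathcal O_S$, $x$ divides $y$, and*
$$d\,h(x)\le h(y)+2d^2H.$$
*In particular, $h(x)\le\max(h(y),2d^2H)$.*

*Proof.* The point $x$ is a root of the monic polynomial $F-yG\in\mathcal O_S[z]$, whose constant term is $-y$. This gives the first two claims.

The inequality is the usual resultant estimate. The linear map $(U,V)\mapsto UF+VG$, from pairs of polynomials of degree $<d$ to polynomials of degree $<2d$, is injective. So its determinant $R$ is nonzero. By Cramer's rule, $R$ and $Rz^{2d-1}$ can each be written as $UF+VG$, where the coefficients of $U$ and $V$ are signed minors of order $2d-1$. Evaluating at $x$ gives
$$|R|_v\max(1,|x|_v)^d\le\varepsilon_vM_v^{2d-1}\max(|F(x)|_v,|G(x)|_v),$$
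where $\varepsilon_v=(2d)!$ for archimedean $v$ and $\varepsilon_v=1$ otherwise. Take logarithms, sum with weights $n_v$, and use the product formula and $\log((2d)!)\le2d^2$. ∎

## 3. The main argument

**Lemma 5 (gap principle).** *Let $x_1,\dots,x_{2d-1}\in K^*$ have distinct images under $\phi$. Suppose that for all $i$ and for $j=0,1,2$ we have $\phi^j(x_i)\in K^*$ and*
$$h\bigl(\phi^j(x_i)/\phi^j(x_1)\bigr)\le\delta .$$
*Then $H\le24d^3(\delta+1)$.*

*Proof.* Put $x=x_1$, $y=\phi(x)$, $u_i=x_i/x$ and $w_i=\phi(x_i)/y$. The $2d$ coefficients of
$$f(z)=F(xz)/y=f_1z+\dots+f_dz^d,\qquad g(z)=G(xz)=g_0+\dots+g_{d-1}z^{d-1}$$
satisfy the $2d-1$ homogeneous linear equations $f(u_i)=w_i\,g(u_i)$.

These equations determine $(f,g)$ up to a scalar. Indeed, if $(f^*,g^*)$ is another solution of the same shape, then $fg^*-f^*g$ has degree at most $2d-1$ and vanishes at the $2d$ distinct points $0,u_1,\dots,u_{2d-1}$. Hence it is zero. As $f$ and $g$ are coprime and $\deg f=d$, the pair $(f^*,g^*)$ is a scalar multiple of $(f,g)$.

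By Cramer's rule, the coefficient vector of $(f,g)$ is proportional to the vector of signed maximal minors of the system. The entries of row $i$ have $v$-adic absolute value at most $\max(1,|u_i|_v)^d\max(1,|w_i|_v)$. Therefore
$$h(f_1:\dots:f_d:g_0:\dots:g_{d-1})\le(2d-1)(d+1)\delta+\log((2d-1)!)\le B,$$
where $B=3d^2(\delta+1)$. The ratios $f_d/g_0$, $f_k/f_d$ and $g_k/g_0$ give
$$h(x^d/y)\le B,\qquad h(a_kx^{k-d})\le B,\qquad h(b_kx^k)\le B\qquad(0<k<d).$$
The same argument applies to the distinct points $\phi(x_i)$ in place of the $x_i$. So the last two inequalities also hold with $y$ in place of $x$.

Now let $\gamma$ be any nonzero coefficient $a_k$ or $b_k$. We have shown that $h(\gamma x^m)\le B$ and $h(\gamma y^m)\le B$ for some $m$ with $0<|m|<d$. It follows in turn that
$$h(y/x)\le2B,\qquad h(x^{d-1})\le h(x^d/y)+h(y/x)\le3B,\qquad h(\gamma)\le B+h(x^m)\le4B.$$
Summing over the coefficients gives $H\le1+(2d-2)\cdot4B\le8dB$. ∎

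**Proposition 6.** *Let $\lambda$ be a positive integer. Let $Y\subset\mathcal O_S\setminus\{0\}$ be a set of points of height at most $\lambda H$, such that of any two of them one divides the other. Then*
$$X=\{x\in Y:\phi(x)\in Y\text{ and }\phi^2(x)\in Y\}$$
*has at most $N(\lambda)$ elements.*

*Proof.* If $H\le48d^3$, apply (2) with $T=48d^3\lambda$. Otherwise put $\delta=H/(48d^3)>1$, so that
$$24d^3(\delta+1)<H. \tag{3}$$
For $z,z'\in Y$, one of $z/z'$ and $z'/z$ lies in $\mathcal O_S$. Only places in $S$ contribute to its height, so
$$h(z/z')\le\sum_{v\in S}\bigl|n_v\log|z|_v-n_v\log|z'|_v\bigr|. \tag{4}$$

Send $x\in X$ to the vector
$$\bigl(n_v\log|\phi^j(x)|_v\bigr)_{v\in S,\;j=0,1,2}\in[-\lambda H,\lambda H]^{3s}.$$
Cut this cube into $q^{3s}$ cubes of side $\delta/s$, where $q=96d^3s\lambda$. If $x$ and $x'$ are sent to the same small cube, then (4) gives $h(\phi^j(x)/\phi^j(x'))\le\delta$ for $j=0,1,2$.

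Since $\phi$ is at most $d$-to-one, any $2d^2$ points include $2d-1$ with distinct images. By Lemma 5 and (3), each small cube therefore receives fewer than $2d^2$ points. Hence
$$|X|\le2d^2q^{3s}\le\exp(2d^2+3sq)\le N(\lambda).\qquad ∎$$

This is already enough for Theorem 3(i), and so for Theorem 2 and the first half of Theorem 1. Bounds independent of $a$ need one more lemma.

**Lemma 7.** *Suppose that $\phi$ is not a polynomial. If $x\in K$ and $\phi^{s+1}(x)\in\mathcal O_S$, then $h(x)\le3d^2s^2H$.*

*Proof.* Let $m=\deg G$, so that $1\le d-m\le d-1$. For $v\in S$ put $c_v=\log(4M_v)+\log^+|1/b_m|_v$. Then
$$\sum_{v\in S}n_vc_v\le s\log4+2(H-1)\le2sH.$$
If $\log|z|_v>c_v$, then $F(z)/z^d$ and $G(z)/(b_mz^m)$ each differ from $1$ by at most $\frac14+\frac1{16}+\dots=\frac13$ in $|\cdot|_v$. So $|\phi(z)|_v$ is within a factor $2$ of $|z^{d-m}/b_m|_v$. This gives
$$\bigl|\log|\phi(z)|_v-(d-m)\log|z|_v\bigr|\le c_v\qquad\text{whenever }\log|z|_v>c_v. \tag{5}$$

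For $0\le n\le s+1$ put $y_n=\phi^n(x)$, which lies in $\mathcal O_S$ by Lemma 4, and let
$$S_n=\{v\in S:\log^+|y_n|_v>(s+1-n)c_v\}.$$
By (5), $S_0\subseteq S_1\subseteq\dots\subseteq S_{s+1}$. As $|S|=s$, we have $S_n=S_{n+1}$ for some $n\le s$. For this $n$,
$$\log^+|y_{n+1}|_v\le\begin{cases}(d-1)\log^+|y_n|_v+c_v&\text{if }v\in S_n,\text{ by (5)},\\ s\,c_v&\text{if }v\in S\setminus S_{n+1},\\ 0&\text{if }v\notin S.\end{cases}$$
Summing gives $h(y_{n+1})\le(d-1)h(y_n)+2s^2H$. On the other hand, Lemma 4 gives $h(y_{n+1})\ge d\,h(y_n)-2d^2H$. Hence
$$h(y_n)\le(2s^2+2d^2)H\le3d^2s^2H.$$
By the last assertion of Lemma 4, the bound $3d^2s^2H$ passes back to $y_{n-1},\dots,y_0=x$. ∎

## 4. Proof of Theorem 3

Define the *depth* of $x\in P\cup\{a\}$ to be the least $n\ge0$ with $\phi^n(x)=a$. Applying $\phi$ lowers a positive depth by exactly one. At most $d^n$ points have depth $n$, so fewer than $d^{n+1}$ have depth at most $n$. Since $0$ and $\infty$ are fixed, points of positive depth lie in $K^*$. By Lemma 4 they lie in $\mathcal O_S$, and each divides its image.

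**(i) and (ii).** In both cases, every point of depth at least $r$ has height at most $\lambda H$, where:

- in case (i), $r=1$ and $\lambda$ is as given, by Lemma 4;
- in case (ii), $r=s+1$ and $\lambda=3d^2s^2$, by Lemma 7.

Let $x$ have depth $n\ge r$. Proposition 6 applies to the set of $n-r+1$ distinct points $Y=\{x,\phi(x),\dots,\phi^{n-r}(x)\}$, and $X$ contains all but the last two. Hence $n\le N(\lambda)+r+1$. It follows that $|P|\le d^{N(\lambda)+r+2}$, as claimed.

**(iii).** The conjugate map
$$\frac1{\phi(1/z)}=\frac{z^d+b_1z^{d-1}+\dots+b_{d-1}z}{a_1z^{d-1}+\dots+a_{d-1}z+1}$$
also has the form (1). As $\phi\ne z^d$, this map and $\phi$ are not both polynomials. After conjugating and replacing $a$ by $1/a$ if necessary, we may assume that $\phi$ is not a polynomial.

Every point of $P$ divides $a$ and so is a unit. By Lemma 7, Proposition 6 therefore applies with $\lambda=3d^2s^2$ to the set $Y$ of *all* points of depth at least $s+1$. The set $X$ contains every point of depth at least $s+3$. Hence
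$$|P|\le d^{s+3}+\exp(2880\,d^5s^4)\le\exp(3000\,d^5s^4).\qquad ∎$$

## 5. Proofs of Levin's theorems

**Proof of Theorem 1.** Each finite place with $|a|_v>1$ contributes at least $(\log2)/[K:\mathbb Q]\ge1/(3s)$ to $h(a)$. So adding at most $3s\,h(a)$ places to $S$ makes $a$ an $S$-integer. Theorem 3(i), with $\lambda=2d^2+\lceil h(a)\rceil$, now gives an explicit bound in terms of $d$, $s$ and $h(a)$.

The second assertion follows from Theorem 3(iii), because
$$\exp(d^{20d}s)\ge(d^{20d}s)^4/24\ge3000\,d^5s^4.\qquad ∎$$

**Proof of Theorem 2.** Let $S$ consist of the archimedean places and the places where $t$, or some coefficient of $a$, $b$ or $c$, is not integral. Fix a positive integer whose product with each of these coefficients is an algebraic integer, and let $\omega$ be its number of prime factors. Then $|S|\le s(t)+D(\omega+1)$.

Below, implied constants are effective and depend only on $a$, $b$ and $c$. We use the elementary fact that $h(p(t))=(\deg p)\,h(t)+O(1)$ for a nonzero polynomial $p$, with an effective constant depending only on $p$ [Si, Theorem 3.11]. In particular, $h(a(t))$ and $h(b(t))$ are $\ll1+h(t)$.

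*Case (b).* Since $b(t)c(t)\ne1$, the map $\phi_t$ has the form (1) with $d=2$. One of $b$ and $c$ is nonconstant, so
$$H=1+h(1:b(t):c(t))\gg1+h(t)\gg h(a(t)).$$
Thus Theorem 3(i) applies with an effective $\lambda$ depending only on $a$, $b$ and $c$.

*Case (a).* Let $\xi$ be a root of the monic polynomial $\phi_t(z)-z$. Replace $K$ by $K(\xi)$ and $S$ by the set of places above it. This at most doubles $|S|$, and now $\xi\in\mathcal O_S$. With $\mu=2\xi+b(t)$ we have
$$\phi_t(z+\xi)-\xi=z^2+\mu z,\qquad \mu^2-2\mu=(b^2-4c-2b)(t).$$
So it suffices to count the iterated preimages of $a(t)-\xi$ under $z^2+\mu z$. This map has the form (1), with $H=1+h(\mu)$.

Since $b^2-4c-2b$ is nonconstant, the second identity gives $1+h(t)\ll H$. Since $\xi=(\mu-b(t))/2$, it follows that $h(a(t)-\xi)\ll H$. Again Theorem 3(i) applies with an effective $\lambda$ depending only on $a$, $b$ and $c$. ∎

## 6. A remark on unit equations

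This section is not used above. If one is willing to quote Evertse's theorem, as Levin does, then the unit case of Theorem 1 takes only a few lines and needs no elimination. The dependence on $s$ is then better than in Theorem 3(iii).

Evertse's theorem [Ev] says that for fixed $c_i\in K^*$, the equation $c_1u_1+\dots+c_nu_n=1$ has at most $(2^{35}n^2)^{n^3s}$ solutions in $S$-units with no vanishing subsum. Let $E$ be this bound for $n=2d$.

Let $\phi\ne z^d$ and $a\in\mathcal O_S^*$. For $x\in P$, both $x$ and $y=\phi(x)$ are units. Partition the at most $2d$ nonzero terms of $F(x)-yG(x)=0$ into minimal vanishing subsums. There are at most $(2d)^{2d}$ possible partitions. Fix one.

- Suppose some subsum contains two terms of $F(x)$, or two terms of $yG(x)$. Dividing by one of them, Evertse's theorem leaves at most $E$ values for a fixed power $x^k$ with $0<k<d$. This gives at most $dE$ values of $x$.
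- Otherwise every subsum reads $a_ix^i=b_jx^jy$, with $a_d=b_0=1$. The corresponding monomials $(a_i/b_j)z^{i-j}$ all take the value $y$ at $x$. They are not all identical, since $\phi$ would then be that monomial and hence equal $z^d$. Equating two different ones leaves at most $2d$ values of $x$.

Hence $|P|\le(2d)^{2d+1}(2^{37}d^2)^{8d^3s}$.
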